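\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}(\Omega)}
\newcommand{\intO}{\int_\Omega}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{A coercive Picone inequality and its applications to\\ uniqueness of Poincar\'e--Sobolev extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a generalized Picone inequality whose remainder controls both the quotient of two functions and its gradient. We use it to decide when the extremal of the embedding $W_0^{1,p}(\Omega)\subset L^q(\Omega)$ is unique, up to a factor, for all $q>p$ close to $p$. This holds in every bounded domain $\Omega\subset\R^N$ if and only if $p\le2$ or $p>N$. In Lipschitz domains, for every $p>1$, we show that the equation $-\Delta_pu=u^{q-1}$ has exactly one positive solution in $\W$ when $q>p$ is close to $p$. The theorem of Brasco and Lindgren on this problem covers extremals for $p>2$ in domains of class $C^{1,\alpha}$.
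\end{abstract}

\section{Picone inequalities}\label{sec:picone}

In this section $\Omega$ is any open subset of $\R^N$, $p>1$, and $A(\xi)=|\xi|^{p-2}\xi$. Our starting point is the classical \textit{Picone inequality}.

\begin{theorem}[\cite{AH}]\label{thm:classical}
If $u>0$ and $v\ge0$ are differentiable in $\Omega$, then
\begin{equation}\label{eq:classical}
A(\nabla u)\cdot\nabla\left(\frac{v^p}{u^{p-1}}\right)\le|\nabla v|^p.
\end{equation}
\end{theorem}

Adding \eqref{eq:classical} to the same inequality with $u$ and $v$ interchanged gives the simplicity of the first eigenvalue of the $p$-Laplacian \cite{Anane,Lindqvist}. It also gives the uniqueness of positive solutions of $-\Delta_pu=u^{q-1}$ for $q<p$ \cite{DiazSaa}. For $q>p$ the zero order term has the opposite sign, and the argument breaks down.

Problems with two different homogeneities have led to several variants of \eqref{eq:classical}, see \cite{BF1,BT} and the references there. The one closest to the present work is due to Bobkov and Tanaka.

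\begin{theorem}[{\cite[Theorem 1.8]{BT}}]\label{thm:BT}
Let $q>1$. The inequality
$$
A(\nabla u)\cdot\nabla\left(\frac{v^q}{u^{q-1}}\right)\le A(\nabla v)\cdot\nabla\left(\frac{v^{q-p+1}}{u^{q-p}}\right)
$$
holds for all differentiable $u,v>0$ if and only if $(q-1)s^p+qs^{p-1}-(p-q)s+q-p+1\ge0$ for all $s\ge0$.
\end{theorem}

Our inequality resembles this result in form. Both equations are tested with one-homogeneous functions of the pair $(u,v)$, the resulting expression is written in terms of $\nabla u/u$ and $\nabla v/v$, and the new inequality is used together with \eqref{eq:classical}. Here the test functions are chosen so as to leave a coercive remainder. For $u,v>0$ we put
\begin{equation}\label{eq:notation}
\begin{gathered}
\xi=\frac{\nabla u}{u},\qquad \eta=\frac{\nabla v}{v},\qquad S=|\xi|+|\eta|,\qquad R=S^{p-2}|\xi-\eta|^2,\\
\rho=u^p+v^p,\qquad T=\frac{u^p-v^p}{u^p+v^p},
\end{gathered}
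\end{equation}
with $R=0$ where $S=0$.

\begin{theorem}\label{thm:picone}
There exist $L,c>0$, depending only on $p$, with the following property. If
$$
\Theta(t)=L(1-t^p)+\left(\frac{1-t^p}{1+t^p}\right)^2,
$$
then all differentiable $u,v>0$ satisfy
\begin{equation}\label{eq:picone}
A(\nabla u)\cdot\nabla\left(u\,\Theta\Big(\frac vu\Big)\right)+A(\nabla v)\cdot\nabla\left(v\,\Theta\Big(\frac uv\Big)\right)\ge c\,\rho\,\big(R+T^2S^p\big).
\end{equation}
\end{theorem}

\begin{remark}
The first summand of $\Theta$ alone yields the remainder $\rho R$. This is well known \cite{Lindqvist}, and remainders of this kind were recently applied to the stability of the Poincar\'e inequality in \cite{YZ}. The term $\rho T^2S^p$ acts as a Hardy inequality for the quotient $u/v$, with a weight that involves no geometry of $\Omega$. It will replace boundary regularity.
\end{remark}

We prove Theorem \ref{thm:picone} in Section \ref{sec:proof}. Section \ref{sec:applications} treats the equation $-\Delta_pu=u^{q-1}$ with $q>p$ and contains our main results, Theorems \ref{thm:main} and \ref{thm:lipschitz}.

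\section{Proof of Theorem \ref{thm:picone}}\label{sec:proof}

Denote $\B(\xi,\eta)=|\xi|^p-|\eta|^p-pA(\eta)\cdot(\xi-\eta)$. We first check that
\begin{equation}\label{eq:bregman}
\B(\xi,\eta)\ge c_0R,\qquad c_0=c_0(p)>0.
\end{equation}
This is clear for $\eta=0$. Otherwise, with $s=|\xi|/|\eta|$,
$$
\B(\xi,\eta)=|\eta|^p(s^p-ps+p-1)+p|\eta|^{p-2}\big(|\xi||\eta|-\xi\cdot\eta\big).
$$
The function $s^p-ps+p-1$ vanishes only at $s=1$, exactly to the second order, and grows like $s^p$. Hence the first term is at least $cS^{p-2}(|\xi|-|\eta|)^2$. If $s\notin[1/2,2]$, then $|\xi-\eta|\le3\,\big||\xi|-|\eta|\big|$, and \eqref{eq:bregman} follows. If $s\in[1/2,2]$, then $|\eta|$ and $S$ are comparable, and we use $|\xi-\eta|^2=(|\xi|-|\eta|)^2+2(|\xi||\eta|-\xi\cdot\eta)$.

A direct computation shows that the left-hand side of \eqref{eq:picone} equals $L\mathcal{R}+\mathcal{H}$, where
\begin{align*}
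\mathcal{R}&=u^p\B(\xi,\eta)+v^p\B(\eta,\xi)\ge c_0\rho R,\\
\mathcal{H}&=A(\nabla u)\cdot\nabla(uT^2)+A(\nabla v)\cdot\nabla(vT^2)\\
&=T^2\big(u^p|\xi|^p+v^p|\eta|^p\big)+2T\big(u^pA(\xi)+v^pA(\eta)\big)\cdot\nabla T.
\end{align*}
By symmetry we may assume that $u\ge v$ at the given point. Either $|\xi|\ge S/4$, or $|\xi-\eta|\ge S/2$ and so $R\ge S^p/4$. In both cases
$$
c_1\rho S^p\le u^p|\xi|^p+v^p|\eta|^p+\rho R,\qquad c_1=4^{-p}/2.
$$
Moreover,
\begin{equation}\label{eq:gradT}
|\nabla T|=2p\,\frac{u^pv^p}{\rho^2}\,|\xi-\eta|\le\frac p2|\xi-\eta|.
\end{equation}
So the modulus of the last term of $\mathcal{H}$ is at most
$$
p\rho|T|S^{p-1}|\xi-\eta|\le\frac{c_1}{2}\rho T^2S^p+\frac{p^2}{2c_1}\rho R.
$$
Since $|T|\le1$, we arrive at
$$
L\mathcal{R}+\mathcal{H}\ge\frac{c_1}{2}\rho T^2S^p+\Big(Lc_0-1-\frac{p^2}{2c_1}\Big)\rho R,
$$
and it remains to take $L$ large. \qed

\section{Applications to the Lane--Emden equation}\label{sec:applications}

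From now on $N\ge2$ and $\Omega\subset\R^N$ is a bounded domain, that is, a bounded connected open set. Let $p^*=Np/(N-p)$ for $p<N$ and $p^*=\infty$ otherwise. For $q<p^*$ the constant
$$
\lambda_{p,q}(\Omega)=\min\left\{\intO|\nabla u|^p\,dx:\ u\in\W,\ \|u\|_q=1\right\}
$$
is attained, and every minimizer has a strict sign. We call the positive minimizers \textit{extremals}. For $q>p$ they are multiples of the positive least energy solutions of
\begin{equation}\label{eq:LE}
-\Delta_pu=u^{q-1}\ \text{ in }\Omega,\qquad u\in\W.
\end{equation}

The extremal is unique for $q\le p$ \cite{IO}. For $q>p$ it is unique in a ball \cite{AY}, but not in thin annuli \cite{Nazarov}. This raises the question whether uniqueness always persists slightly beyond $q=p$:
\begin{enumerate}[label=\textbf{(U)}]
\item there is $q_0>p$ such that $\lambda_{p,q}(\Omega)$ has exactly one extremal for each $q\in(p,q_0)$.
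\end{enumerate}
For $p=2$ this is true by a linearization argument of Lin \cite{Lin}, see also \cite{BF2}. For $p=2$ and smooth domains, uniqueness extends to all positive solutions \cite{DGP}. For $p\ne2$ the linearized operator is degenerate or singular, and the best result known to us is the following.

\begin{theorem}[Brasco and Lindgren \cite{BL}]
If $p>2$ and $\partial\Omega$ is of class $C^{1,\alpha}$, then \textnormal{\textbf{(U)}} holds.
\end{theorem}

To our knowledge, three cases have remained open: the range $1<p<2$, even for smooth domains; nonsmooth domains for $p\neq2$; and positive solutions which are not minimizers, for $p\ne2$. The next two theorems deal with all three.

\begin{theorem}\label{thm:main}
\begin{enumerate}[label={\rm(\roman*)}]
\item If $1<p\le2$ or $p>N$, then \textnormal{\textbf{(U)}} holds in every bounded domain.
\item If $2<p\le N$, then there are a bounded domain $\Omega$, whose boundary is smooth except at one point, and exponents $q_k\downarrow p$ such that each $\lambda_{p,q_k}(\Omega)$ has at least two extremals.
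\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lipschitz}
Let $p>1$ and let $\Omega$ be a bounded Lipschitz domain. There is $q_0>p$ such that \eqref{eq:LE} has exactly one positive solution for each $q\in(p,q_0)$. In particular, \textnormal{\textbf{(U)}} holds.
\end{theorem}

Thus in the plane \textbf{(U)} holds for all $p>1$ and all bounded domains. The number $q_0$ depends on $\Omega$, and our proof gives no explicit value for it.

Fix $\bar q\in(p,p^*)$ with $\bar q\le2p$. Below, $q\in(p,\bar q]$ and $\eps=q-p$. A \textit{normalized solution} is a pair $(\lambda,u)$ such that
\begin{equation}\label{eq:normalized}
-\Delta_pu=\lambda u^{q-1},\qquad u\in\W,\qquad u>0,\qquad\|u\|_q=1.
\end{equation}
By scaling, such pairs are in bijection with the positive solutions of \eqref{eq:LE}. Extremals correspond to $\lambda=\lambda_{p,q}(\Omega)$. We extend $u$ by zero outside $\Omega$.

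We use the following known properties of normalized solutions with $\lambda\le\Lambda$. The constants do not depend on $q$ or on the solution.
\begin{enumerate}[label={\rm(R\arabic*)}]
\item\label{R1} We have $\lambda\ge c$ and $u\le C$, where $c,C>0$ depend only on $N,p,\bar q,\Lambda$ and an upper bound for $|\Omega|$. This follows from the Sobolev inequality and Moser's iteration \cite{Serrin}.
\item\label{R2} On each compact set $E\subset\Omega$ we have $u\ge c_E>0$ and $\|u\|_{C^{1,\alpha}(E)}\le C_E$. Indeed, by \ref{R1} a fixed compact set carries half of $\intO u^q\,dx=1$, and one applies the Harnack inequality \cite{Serrin,Trudinger} and the interior estimates of \cite{DiBenedetto,Tolksdorf}.
\item\label{R3} The function $u$ is smooth on $\{\nabla u\ne0\}$, and $\{\nabla u=0\}$ has measure zero. The latter holds because the right-hand side of a $p$-Poisson equation, if locally bounded, vanishes a.e.\ on the critical set of the solution \cite{Lou}.
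\end{enumerate}

\subsection{Solutions of bounded energy}

Both uniqueness statements rest on the following fact.

\begin{proposition}\label{prop:bounded}
Assume that $p\le2$, or $p>N$, or $\Omega$ is Lipschitz. For each $\Lambda>0$ there is $q_0>p$ such that, for $q\in(p,q_0)$, there is at most one normalized solution with $\lambda\le\Lambda$.
\end{proposition}

For $p>2$ the weight $S^{p-2}$ in \eqref{eq:picone} vanishes at common critical points, and two lemmas are needed to cope with this. The use of second derivatives to bound negative powers of the gradient goes back to Damascelli and Sciunzi \cite{DS}, and it is also the basis of \cite{BL}. The algebraic gain for $p>N$ in the next proof is the one used by Sarsa \cite{Sarsa} for $p$-harmonic functions.

\begin{lemma}\label{lem:bochner}
Let $p>2$, let $(\lambda,u)$ be a normalized solution with $\lambda\le\Lambda$, and put $a=\lambda u^\eps$ and $s=|\nabla u|/u$. Let $K\ge1$ and let $\phi$ be Lipschitz with compact support in $\Omega$. Assume that either $p>N$, or $s\le K$ on the support of $\phi$. Then
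\begin{equation}\label{eq:bochner}
\int_{\{s\le1\}}a^2s^{2-p}\phi^2\,dx\le C\intO\big(s^{p-2}|\nabla\phi|^2+(a+s^p)\phi^2\big)\,dx,
\end{equation}
where $C$ depends only on $N,p,\bar q,\Lambda,K,|\Omega|$.
\end{lemma}

\begin{proof}
The field $\xi=\nabla\log u$ satisfies $-\dv A(\xi)=F$, where $F=a+(p-1)s^p$. On $\{s>0\}$ put $e=\xi/s$, $H=D^2\log u$ and $h=He\cdot e$. Let $H_\perp$ be the block of $H$ on $e^\perp$, and let $H_{e\perp}=He-he$. Then
\begin{equation}\label{eq:trace}
\tr H_\perp+(p-1)h=-Fs^{2-p}.
\end{equation}
Take a smooth nondecreasing function $\chi:[0,\infty)\to[0,1]$ vanishing near $0$, and set
$$
\omega(s)=\frac{\chi(s)}{4K^2+s^2},\qquad Z=\omega(s)\,DA(\xi)H\xi,
$$
where $DA(\xi)=s^{p-2}(I+(p-2)e\otimes e)$. The field $Z$ is smooth in $\Omega$ by \ref{R3}, and $|Z|\le C\omega s^{p-1}|H|$. Differentiating the equation for $\xi$, we find that, where $\omega>0$,
\begin{gather*}
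\dv Z=\omega s^{p-2}\mathcal{Q}-\omega\,\xi\cdot\nabla F,\\
\mathcal{Q}=|H_\perp|^2+(p-\beta)|H_{e\perp}|^2+(p-1)(1-\beta)h^2,\qquad
\beta=-\frac{s\omega'}{\omega}\le\frac{2s^2}{4K^2+s^2}.
\end{gather*}
Where $\omega=0$ we have $\omega'=0$, and so $\dv Z=0$.

If $s\le K$, then $\beta\le2/5$ and $\mathcal{Q}\ge c|H|^2$. Suppose that $s>K$ and $p>N$. By \eqref{eq:trace} and $(\tr H_\perp)^2\le(N-1)|H_\perp|^2$, for every $\delta>0$
$$
(p-1)h^2\le(1+\delta)\frac{N-1}{p-1}|H_\perp|^2+C_\delta F^2s^{4-2p}.
$$
Since $\beta<2$ and $N-1<p-1$, a small $\delta$ gives $\mathcal{Q}\ge c|H|^2-CF^2s^{4-2p}$. In this region $s\ge1$, so that $\omega s^{p-2}F^2s^{4-2p}\le F^2s^{-p}\le Cs^p$.

Next, $\xi\cdot\nabla F=\eps as^2+p(p-1)s^ph$. Using Young's inequality and $\omega s^2\le1$, we obtain on the support of $\phi$
$$
\dv Z\ge c\,\omega s^{p-2}|H|^2-C(a+s^p).
$$
Multiply by $\phi^2$, integrate by parts and use Young's inequality again. This shows that $\intO\omega s^{p-2}|H|^2\phi^2\,dx$ is bounded by the right-hand side of \eqref{eq:bochner}. Finally, \eqref{eq:trace} gives $a^2s^{2-p}\le Cs^{p-2}|H|^2$ on $\{s>0\}$, which is a set of full measure. Letting $\chi$ increase to $1$ on $(0,\infty)$, we get \eqref{eq:bochner}.
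\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\Omega$ be Lipschitz and $\Lambda>0$. There is $\delta>0$ such that every normalized solution with $\lambda\le\Lambda$ satisfies $|\nabla u|>u$ at all points within distance $\delta$ of $\partial\Omega$.
\end{lemma}

\begin{proof}
We rely on a theorem of Lewis and Nystr\"om \cite{LN}. Let $D$ be a Lipschitz epigraph and $z\in\partial D$. Let $U$ be positive and $p$-harmonic in $D\cap B(z,2r)$, and let it vanish continuously on $\partial D\cap B(z,2r)$. Then $|\nabla U|\ge cU/\dist(\cdot,\partial D)$ in $D\cap B(z,cr)$, where $c>0$ depends only on $N$, $p$ and the Lipschitz constant.

Suppose that there are solutions $u_k$ and points $x_k$ with $d_k=\dist(x_k,\partial\Omega)\to0$ and $|\nabla u_k(x_k)|\le u_k(x_k)$. The functions $U_k(x)=u_k(x_k+d_kx)/u_k(x_k)$ solve $-\Delta_pU_k=V_kU_k^{p-1}$ in $\Omega_k=(\Omega-x_k)/d_k$, with $0\le V_k\le Cd_k^p$. Along a subsequence, $\Omega_k$ converges locally to a Lipschitz epigraph $D$ containing $0$.

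Harnack chains give $U_k\le C_r\dist(\cdot,\partial\Omega_k)^{-\kappa}$ in $\Omega_k\cap B(0,r)$ for each $r$ and all large $k$, with a fixed $\kappa\geq1$. Hence $U_k^{1/(2\kappa)}$ is bounded in $L^1(B(0,r))$. The zero extension of $U_k$ is a subsolution, so $U_k$ is locally uniformly bounded. It is then locally uniformly H\"older continuous up to the boundary \cite{Trudinger}.

By the interior $C^{1,\alpha}$ estimates, a subsequence converges to a positive $p$-harmonic function $U$ in $D$ which vanishes continuously on $\partial D$. Since $|\nabla U_k(0)|\le d_k$, we have $\nabla U(0)=0$. This contradicts the quoted theorem with $r$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bounded}]
Let $(\lambda,u)\ne(\mu,v)$ be normalized solutions with $\mu\le\lambda\le\Lambda$. Then $u\not\equiv v$. We use the notation \eqref{eq:notation} and put
\begin{gather*}
a=\lambda u^\eps,\qquad b=\mu v^\eps,\qquad m=u^q+v^q,\\
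\sigma^2=\intO mT^2\,dx>0,\qquad \mathcal{E}=\intO\rho R\,dx,\qquad\mathcal{I}=\intO(u^\eps-v^\eps)(u^p-v^p)\,dx.
\end{gather*}
By \ref{R1}, $m\le C\rho\le C$. Constants below do not depend on $q,u,v$.

We need cut-off functions. Choose $0\le w_k\in C_c^\infty(\Omega)$ converging to $w=u+v$ in $\W$ and a.e., and let $\psi_k=\min\{1,2w_k/w\}$. These functions are Lipschitz, have compact support, and tend to $1$ a.e. Since $w|\nabla\psi_k|\le(2|\nabla w_k|+|\nabla w|)\mathbf{1}_{\{2w_k<w\}}$, we have
\begin{equation}\label{eq:cutoff}
\|(u+v)\nabla\psi_k\|_p\to0.
\end{equation}

\medskip
1) \textit{Integration of the Picone inequalities.} Let $0\le v_k\in C_c^\infty(\Omega)$ converge to $v$ in $\W$, with $v_k$ and $\nabla v_k$ converging a.e. Testing the equation for $u$ with $v_k^p/u^{p-1}$ gives
$$
\intO\B(\nabla v_k,v_k\xi)\,dx=\intO\big(|\nabla v_k|^p-av_k^p\big)\,dx.
$$
By Fatou's lemma, $\intO v^p\B(\eta,\xi)\,dx\le\intO(b-a)v^p\,dx$. Adding the symmetric inequality, we get
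$$
\intO\mathcal{R}\,dx\le\intO(a-b)(u^p-v^p)\,dx=\lambda\mathcal{I}+(\lambda-\mu)\left(\intO v^\eps u^p\,dx-1\right)\le\Lambda\mathcal{I},
$$
where the last step is H\"older's inequality. In particular,
\begin{equation}\label{eq:E}
\mathcal{E}\le C\mathcal{I}.
\end{equation}

Put $t=\min\{u,v\}/\max\{u,v\}$. Then $\mathcal{I}=\intO\gamma\,mT^2\,dx$, where $\gamma=0$ on $\{u=v\}$, and elsewhere
\begin{equation}\label{eq:gamma}
0\le\gamma\le4\,\frac{1-t^\eps}{1-t^p}\le4\min\Big\{1,\frac{\eps}{p}\,t^{-p}\Big\}.
\end{equation}
Here we used $\eps\le p$ and Cauchy's mean value theorem. Thus $\mathcal{I}\le4\sigma^2$.

Now test the two equations with $uT^2\psi_k$ and $vT^2\psi_k$, respectively, and add the results. By \eqref{eq:cutoff},
$$
\intO\mathcal{H}\psi_k\,dx\le\Lambda\sigma^2+o(1).
$$
Multiplying \eqref{eq:picone} by $\psi_k$ and using Fatou's lemma, we conclude that
\begin{equation}\label{eq:hardy}
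\mathcal{E}+\intO\rho T^2S^p\,dx\le C\sigma^2.
\end{equation}

\medskip
2) \textit{Removal of the weight.} We claim that
\begin{equation}\label{eq:J}
\mathcal{J}:=\intO\frac{m^2}{\rho}\,T^2S^{2-p}\,dx\le C\sigma^2.
\end{equation}
If $p\le2$, then $S^{2-p}\le1+S^p$, and \eqref{eq:J} follows from \eqref{eq:hardy}.

Let $p>2$. The Cauchy--Schwarz inequality and \ref{R1} give $m^2/\rho\le C(a^2u^p+b^2v^p)$. Moreover, $S^{2-p}\le1+|\xi|^{2-p}\mathbf{1}_{\{|\xi|\le1\}}$, and likewise with $\eta$. By symmetry, it is enough to show that
\begin{equation}\label{eq:J2}
\int_{\{|\xi|\le1\}}a^2u^p|\xi|^{2-p}T^2\,dx\le C\sigma^2.
\end{equation}
Apply Lemma \ref{lem:bochner} to $\phi=u^{p/2}T\psi$, where $0\le\psi\le1$ is a cut-off function. By \eqref{eq:gradT} and \eqref{eq:hardy}, the right-hand side of \eqref{eq:bochner} is at most
\begin{equation}\label{eq:J3}
C\sigma^2+C\intO u^p|\xi|^{p-2}T^2|\nabla\psi|^2\,dx.
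\end{equation}
If $p>N$, we take $K=1$ and $\psi=\psi_k$. The last integral is at most $\|\nabla u\|_p^{p-2}\|u\nabla\psi_k\|_p^2$, which tends to zero, and \eqref{eq:J2} follows.

If $\Omega$ is Lipschitz, we take a fixed $\psi\in C_c^\infty(\Omega)$ equal to $1$ on $\{\dist(\cdot,\partial\Omega)\ge\delta\}$. By Lemma \ref{lem:boundary}, $\psi=1$ on $\{|\xi|\le1\}$. By \ref{R2}, on the support of $\psi$ we have $|\xi|\le K$ and $m\ge c$ with uniform constants. So Lemma \ref{lem:bochner} applies, and \eqref{eq:J3} is at most $C\sigma^2$. This proves \eqref{eq:J}.

From \eqref{eq:gradT} and \eqref{eq:J} we deduce
\begin{equation}\label{eq:L1}
\intO m|T||\nabla T|\,dx\le\frac p2\,\mathcal{E}^{1/2}\mathcal{J}^{1/2}\le C\sigma\mathcal{E}^{1/2}.
\end{equation}
Also $|\nabla m|\le qmS\le C(m+\rho S^p)$. Together with \eqref{eq:hardy} and \eqref{eq:L1}, this gives $\|\nabla(mT^2)\|_1\le C\sigma^2$. Since $mT^2\le C(u+v)$, \eqref{eq:cutoff} shows that $mT^2\in W_0^{1,1}(\Omega)$. The Sobolev inequality yields
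\begin{equation}\label{eq:sobolev}
\|mT^2\|_{N/(N-1)}\le C\sigma^2.
\end{equation}

\medskip
3) \textit{Conclusion.} Suppose that such pairs of solutions exist along a sequence $q\downarrow p$. We omit the index of the sequence. By \ref{R2}, $t$ is bounded away from zero on compact sets, so \eqref{eq:gamma} implies $\|\gamma\|_N\to0$. Then \eqref{eq:E} and \eqref{eq:sobolev} give
$$
\mathcal{E}\le C\|\gamma\|_N\,\sigma^2=o(\sigma^2).
$$
Put $\theta=T/\sigma$, so that $\intO m\theta^2\,dx=1$. By \eqref{eq:L1},
$$
\intO m\,\big|\nabla(\theta|\theta|)\big|\,dx\to0.
$$
The weight $m$ is locally uniformly bounded from below, and $\Omega$ is connected. Hence, along a subsequence, $\theta|\theta|$ converges to a constant in $L^1_{\rm loc}(\Omega)$ and a.e. This constant is not zero, because $m\theta^2$ has integral $1$ and is bounded in $L^{N/(N-1)}(\Omega)$. We assume that it is positive; otherwise we replace $\theta$ by $-\theta$ in what follows.

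Write $u^q-v^q=\kappa T$. Where $u\ne v$,
$$
\kappa=\max\{u,v\}^q\,(1+t^p)\,\frac{1-t^q}{1-t^p}\in\Big[\frac m2,\,4m\Big],
$$
and we put $\kappa=m$ elsewhere. Since $\|u\|_q=\|v\|_q$,
$$
0=\intO\kappa\theta\,dx\ge\frac12\intO m\theta^+\,dx-4\left(\int_{\{\theta<0\}}m\,dx\right)^{1/2}.
$$
The last term tends to zero, whereas the first one has a positive lower limit by Fatou's lemma. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
A fixed test function shows that $\lambda_{p,q}(\Omega)$ is bounded for $q\in(p,\bar q]$. Hence Proposition \ref{prop:bounded} applies to extremals.
\end{proof}

\subsection{All positive solutions in Lipschitz domains}

\begin{proof}[Proof of Theorem \ref{thm:lipschitz}]
An extremal provides one positive solution. By Proposition \ref{prop:bounded}, it suffices to bound $\lambda$ for all normalized solutions, uniformly for $q$ close to $p$.

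Put $w=u/\|u\|_\infty$ and $M=\lambda\|u\|_\infty^\eps$. Then $-\Delta_pw=Mw^{q-1}$ and $0<w\le1$. Since $\lambda\le M|\Omega|^{\eps/q}$, we only have to bound $M$, and we may assume that $M\ge1$.

After rescaling by the factor $M^{-1/p}$, the H\"older estimate up to the boundary \cite{Trudinger} reads
$$
|w(x)-w(x')|\le C\big(M^{1/p}|x-x'|\big)^\alpha,\qquad x,x'\in\R^N.
$$
So $w\ge1/2$ on some ball of radius $cM^{-1/p}$, and this ball lies in $\Omega$. As $\Omega$ is Lipschitz, the ball can be joined to a fixed ball $B_0\Subset\Omega$ by a Harnack chain of length at most $C\log(2M)$. The function $w$ is $p$-superharmonic, so the weak Harnack inequality \cite{Trudinger} gives
$$
w\ge cM^{-\kappa}\quad\text{on }B_0,
$$
with $c,\kappa>0$ independent of $q$ and $w$. Fix a nonzero function $0\le\varphi\in C_c^\infty(B_0)$ and test the equation with $\varphi^p/w^{p-1}$. By \eqref{eq:classical},
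$$
c^\eps M^{1-\kappa\eps}\intO\varphi^p\,dx\le M\intO w^\eps\varphi^p\,dx\le\intO|\nabla\varphi|^p\,dx.
$$
Thus $M\le C$ whenever $\kappa\eps\le1/2$.
\end{proof}

\subsection{Domains with several extremals}

Let $2<p\le N$. The construction has two ingredients. An extremal cannot be almost constant on a cube. On the other hand, the sizes of many small holes can be tuned so that a \textit{unique} extremal would have to be almost constant there. The use of holes to imitate a potential is inspired by \cite{CM}. The idea that a suitably chosen potential flattens a ground state appears, for instance, in \cite{Egnell}. We need no results from these works.

\begin{lemma}\label{lem:stability}
If $u$ is an extremal and $\phi\in C_c^\infty(\R^N)$, then
\begin{equation}\label{eq:stability}
(q-p)\lambda_{p,q}(\Omega)\min_{c\in\R}\intO(\phi-c)^2u^q\,dx\le C(p)\intO u^2|\nabla u|^{p-2}|\nabla\phi|^2\,dx.
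\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=\lambda_{p,q}(\Omega)$ and $\psi=1+\tau\phi$ with $\tau$ small. Testing \eqref{eq:normalized} with $u\psi^p$, we get
$$
\intO|\nabla(u\psi)|^p\,dx-\lambda\intO u^q\psi^p\,dx=\intO\B(\psi\nabla u+u\nabla\psi,\psi\nabla u)\,dx.
$$
As $p>2$, Taylor's formula bounds the right-hand side by
$$
C\tau^2\intO\big(|\nabla u|+|\tau|u|\nabla\phi|\big)^{p-2}u^2|\nabla\phi|^2\,dx.
$$
By the definition of $\lambda$, the left-hand side is at least
$$
\lambda\left(\intO u^q\psi^q\,dx\right)^{p/q}-\lambda\intO u^q\psi^p\,dx=\frac{\lambda p(q-p)}{2}\,\tau^2\min_{c\in\R}\intO(\phi-c)^2u^q\,dx+o(\tau^2).
$$
Divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

Fix any sequence $q_k\downarrow p$ in $(p,\bar q]$, a ball $D$, and a ball $B_0\Subset D$. All extremals of all domains $\Omega$ with $B_0\subset\Omega\subset D$ satisfy $\lambda\le\Lambda$ and $u\le C_0$, with fixed constants $\Lambda$ and $C_0\ge1$.

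Choose closed cubes $Q_k$ with $C_0^{\bar q}\sum_k|Q_k|\le1/2$. We require that the concentric cubes $3Q_k$ are pairwise disjoint, lie in $D\setminus\overline{B_0}$, and shrink to a point $x_\infty\in D\setminus\overline{B_0}$ which belongs to none of them. Then
$$
D_0=D\setminus\Big(\{x_\infty\}\cup\bigcup_kQ_k\Big)
$$
is a domain. If $D_0\subset\Omega\subset D$, every extremal has $\int_{D_0}u^q\,dx\ge1/2$. As in \ref{R2}, the Harnack inequality in $D_0$ provides numbers $t_k>0$ such that
\begin{equation}\label{eq:tk}
u\ge t_k\quad\text{on }\partial(3Q_k)
\end{equation}
for all such $\Omega$, all $q\in(p,\bar q]$, and all extremals $u$.

Divide each $Q_k$ into congruent closed cubes $P$ of side $\ell_k$, called \textit{cells}. To a cell $P\subset Q_k$ assign a radius $r_P\in[0,\ell_k/4]$. Its \textit{hole} is the closed ball of radius $r_P$ concentric with $P$, and is empty if $r_P=0$. For $\mathbf{r}=(r_P)$, let $\Omega(\mathbf{r})$ be obtained from $D\setminus\{x_\infty\}$ by removing all the holes. It is a domain, and its boundary is smooth except at $x_\infty$. Put
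$$
f_P(u)=\min_{\partial P}u-t_k,\qquad P\subset Q_k.
$$

\begin{lemma}\label{lem:flat}
For each $k$, the side $\ell_k$ can be chosen so small that the following holds, whatever the other sides and the radii are. No extremal $u$ of $\lambda_{p,q_k}(\Omega(\mathbf{r}))$ satisfies, for all cells $P\subset Q_k$,
\begin{equation}\label{eq:balance}
f_P(u)\ge0\ \text{ if }r_P>0,\qquad f_P(u)\le0\ \text{ if }r_P<\ell_k/4.
\end{equation}
\end{lemma}

\begin{proof}
We fix $k$ and drop it from the notation. Suppose that there is a sequence of such extremals with $\ell\to0$.

Remove from the interior of $3Q$ the cells with $r_P>0$. In the remaining open set $u$ is $p$-superharmonic, and $u\ge t$ on its boundary by \eqref{eq:tk} and \eqref{eq:balance}. By the minimum principle, $f_P(u)\ge0$ for every cell. Hence $f_P(u)=0$ unless $r_P=\ell/4$.

Let $c_P$ be the mean of $u$ over $3P$, and put
$$
E_P=\ell\left(\frac{1}{|3P|}\int_{3P}|\nabla u|^p\,dx\right)^{1/p}+\ell^{p/(p-1)}.
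$$
For $x\in\partial P$, the ball $B(x,\ell/4)\subset3P$ meets no hole, and $|\Delta_pu|\le C$ there. The local boundedness estimate \cite{Serrin} for $u-c_P$ and the Poincar\'e inequality give
$$
|u(x)-c_P|\le CE_P,\qquad x\in\partial P.
$$
If $r_P<\ell/4$, we choose $x$ with $u(x)=t$ and get $|c_P-t|\le CE_P$. If $r_P=\ell/4$, then $u$ vanishes on a fixed fraction of $3P$. So $c_P\le CE_P$ and $t\le u(x)\le CE_P$, and again $|c_P-t|\le CE_P$. Summing over the cells and using the Poincar\'e inequality once more, we obtain
\begin{equation}\label{eq:flat}
\int_Q|u-t|^p\,dx\le C\sum_P|P|E_P^p\le C\ell^p\to0.
\end{equation}

Fix a nonzero $\phi\in C_c^\infty(\operatorname{int}Q)$ and a cut-off function $\psi\in C_c^\infty(\operatorname{int}Q)$ equal to $1$ on the support $E$ of $\phi$. For $0<\delta<\min\{t,1\}$, the function $(u-t+\delta)^+\psi^p$ is an admissible test function. It yields
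$$
\int_{E\cap\{u>t-\delta\}}|\nabla u|^p\,dx\le C\int_Q\Big(\big((u-t+\delta)^+\big)^p+(u-t+\delta)^+\Big)\,dx\le C\delta+o(1).
$$
By \eqref{eq:flat}, the measure of $E\cap\{u\le t-\delta\}$ tends to zero, while $\|\nabla u\|_p^p\le\Lambda$. Since $\delta$ is arbitrary, H\"older's inequality gives $\int_E|\nabla u|^{p-2}\,dx\to0$. Thus the right-hand side of \eqref{eq:stability} tends to zero. By \ref{R1} and \eqref{eq:flat}, the lower limit of its left-hand side is at least a positive multiple of
$$
t^q\min_{c\in\R}\int_Q(\phi-c)^2\,dx>0,
$$
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Fix the sides $\ell_k$ according to Lemma \ref{lem:flat}. Let $X$ be the set of all admissible $\mathbf{r}$, with the product topology. Let $\mathcal{M}_k(\mathbf{r})$ be the set of extremals of $\lambda_{p,q_k}(\Omega(\mathbf{r}))$.

We claim that if $\mathbf{r}^n\to\mathbf{r}$ and $u_n\in\mathcal{M}_k(\mathbf{r}^n)$, then a subsequence of $u_n$ converges to some $u\in\mathcal{M}_k(\mathbf{r})$, uniformly on the boundary of each cell. Indeed, a subsequence converges weakly in $W_0^{1,p}(D)$ and strongly in $L^{q_k}(D)$ to a bounded function $u\ge0$. This function vanishes a.e.\ on the holes of $\Omega(\mathbf{r})$.

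Since $p\le N$, points have zero $p$-capacity. Cutting $u$ off near $x_\infty$, which leaves only finitely many holes, we see that $u\in W_0^{1,p}(\Omega(\mathbf{r}))$. For the same reason, the functions in $C_c^\infty(\Omega(\mathbf{r}))$ that vanish near the centres of all cells are dense in $W_0^{1,p}(\Omega(\mathbf{r}))$. Each of them belongs to $C_c^\infty(\Omega(\mathbf{r}^n))$ for large $n$. Therefore
$$
\int_D|\nabla u|^p\,dx\le\limsup_{n\to\infty}\lambda_{p,q_k}(\Omega(\mathbf{r}^n))\le\lambda_{p,q_k}(\Omega(\mathbf{r})),
$$
and $u\in\mathcal{M}_k(\mathbf{r})$. The uniform convergence follows from the interior estimates, because a fixed neighbourhood of each $\partial P$ contains no holes. The claim is proved.

Let $\Gamma_k(\mathbf{r})$ be the convex hull of the set of vectors $(f_P(u))_{P\subset Q_k}$ with $u\in\mathcal{M}_k(\mathbf{r})$. By the claim and Carath\'eodory's theorem, $\Gamma_k$ has a closed graph and nonempty compact convex values.

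Let $Y=\prod_P[-C_0,C_0]$. To a point $(\mathbf{r},\mathbf{y})\in X\times Y$ assign the set of all $(\mathbf{r}',\mathbf{y}')\in X\times Y$ such that, for every $k$,
$$
(y'_P)_{P\subset Q_k}\in\Gamma_k(\mathbf{r}),\qquad r'_Py_P=\max_{0\le r\le\ell_k/4}ry_P\quad\text{for all }P\subset Q_k.
$$
This correspondence has a closed graph and nonempty convex values, and $X\times Y$ is a compact convex subset of a locally convex space. By the Kakutani--Fan--Glicksberg theorem \cite{Glicksberg}, every such correspondence has a fixed point $(\mathbf{r},\mathbf{y})$. At this point $y_P\ge0$ whenever $r_P>0$, and $y_P\le0$ whenever $r_P<\ell_k/4$.

If some $\mathcal{M}_k(\mathbf{r})$ consisted of a single function $u$, then $y_P=f_P(u)$ for all $P\subset Q_k$. So $u$ would satisfy \eqref{eq:balance}, contrary to Lemma \ref{lem:flat}. Hence $\Omega=\Omega(\mathbf{r})$ has at least two extremals for every $q_k$.
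\end{proof}

\end{document}
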